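\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{The book-free process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The book $B_k$ consists of $k$ triangles on a common edge. Starting from the empty graph on $n$ vertices, repeatedly add an edge chosen uniformly from those that create no copy of $B_k$. We show that for every $2\le k\le n$ the final graph has $\Theta(\sqrt{k+\log n}\cdot n^{3/2})$ edges with probability tending to $1$, where the implied constants are absolute. Thus extra pages do not change the order of the final size until there are about $\log n$ of them.
\end{abstract}

\section{Introduction}

Given a graph $H$, the $H$-free process starts with $n$ isolated vertices and adds one edge at a time, chosen uniformly from the pairs whose addition creates no copy of $H$. It ends in a maximal $H$-free graph, whose number of edges we denote by $M(H)$. Erd\H os, Suen and Winkler \cite{ESW} asked for the typical value of $M(H)$. An event holds \textbf{with high probability} (\textbf{w.h.p.}) if its probability tends to $1$ as $n\to\infty$.

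A graph $H$ is \textbf{$2$-balanced} if it maximizes $(e(F)-1)/(v(F)-2)$ among its subgraphs $F$ with at least three vertices, and \textbf{strictly} $2$-balanced if it is the only maximizer. For strictly $2$-balanced $H$, Osthus and Taraz \cite{OT} found $M(H)$ up to logarithmic factors (see also \cite{BR}). Bohman \cite{B} found its order for the triangle. Bohman and Keevash \cite{BK} proved a general lower bound and conjectured that it is tight. This was confirmed for $K_4$ and for cycles \cite{PC,WK,WC,Wo}, and a recent preprint \cite{Max} proves the conjecture in full.

Much less is known when $H$ is $2$-balanced but not strictly so. The general theorem of Bennett and Bohman \cite{BB} excludes these graphs, and Warnke \cite{WT} has noted the lack of results for the class. As far as we know, the only such graph containing a cycle for which the order of $M(H)$ has been determined is the diamond, treated by Picollelli \cite{P}.

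The \textbf{book} $B_k=K_{1,1,k}$ is $2$-balanced, but not strictly so once $k\ge2$. The diamond is $B_2$. For fixed $k\ge 3$ the best lower bound we know of is $\Omega(n^{3/2})$, from \cite{OT}. We answer the question of Erd\H os, Suen and Winkler for all books, including those whose size grows with $n$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for every $k=k(n)$ with $2\le k\le n$, w.h.p.\ all degrees in the final graph of the $B_k$-free process lie between $c\sqrt{n(k+\log n)}$ and $C\sqrt{n(k+\log n)}$. In particular, w.h.p.
\[M(B_k)=\Theta\big(\sqrt{k+\log n}\cdot n^{3/2}\big).\]
\end{theorem}

The case $k>\log n$ follows from a comparison with the binomial random graph. Almost all of the work concerns $k\le\log n$, where that comparison loses an unbounded factor if $k=o(\log n)$.

\subsection{Comparison with the Diamond-Free Process}

Our starting point is the main idea of \cite{P}. Edges and available pairs are sorted by the number of triangles they lie in or would create, and the edges that can still accept a triangle are treated as a random subgraph with its own density. We also take from \cite{P} the device of disregarding one common neighbor when counting the pairs that would form a triangle with a given edge. Our upper bound adapts the treatment of large neighborhoods in \cite{B,P}.

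Two things change for books. First, the fate of an available pair depends on the triangle counts of up to $2(k-1)$ edges, so the number of types is exponential in $k$. Second, a term-by-term error estimate for the resulting equations loses powers of $k$ in the exponent. We therefore do not track the types separately. We give each pair an upper and a lower estimate of the probability that it will be available at a specified later time. (Solving the backward equation in this way is a standard source of martingales for Markov chains.) The errors are then governed by the rate at which edges reach $k-1$ triangles. This happens to each edge at most once, and that gives a bound independent of $k$.

\subsection{Random Variables}

Put $K=k-1$. A \textbf{cherry} on a pair $xy$ is a path $xzy$. We call $z$ its \textbf{middle} and $xz,zy$ its \textbf{sides}. Let $d(e)$ be the number of cherries on the pair $e$. A graph is $B_k$-free exactly when $d(e)\le K$ for every edge $e$. An edge is \textbf{live} if $d(e)<K$, and \textbf{full} otherwise. A non-edge is \textbf{open} if it may be added, that is, if it has at most $K$ cherries and all of their sides are live.

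We add the edges at the points of a Poisson process of rate $n^{3/2}/2$, which does not affect the final graph. Let $G(s)$ be the graph at time $s$, let $E$ be its edge set, and let $Q(s)$ be the number of open pairs. Each open pair is added at rate
\[R(s)=n^{3/2}/(2Q(s)).\]
Let $O_j$ be the set of non-edges with exactly $j$ cherries, all with live sides. Define $O_j^x$ in the same way, but disregarding a cherry whose middle is $x$.

\subsection{Trajectory Derivation}

At time $t$ the edge density is about $t/\sqrt n$. Suppose that the edges with $d(e)=i$ resemble a random graph of density $b_i(t)/\sqrt n$, and let $u=\sum_{i<K}b_i$. A pair should then have a Poisson number of cherries with mean $t^2$, of which $u^2$ on average have live sides. This suggests the definitions
\[\Psi(v)=\sum_{j=0}^K\frac{v^{2j}}{j!},\qquad p_j=\exp(-t^2)\frac{u^{2j}}{j!},\qquad q=\sum_{j=0}^Kp_j,\qquad \nu_j=\frac{p_j}{q}.\]
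Here $q$ is the proportion of open pairs, and $\nu_j$ is the probability that a new edge lies in $j$ triangles. A live edge should gain triangles at rate
\[h=2u\sum_{j<K}\nu_j=\frac{\Psi'(u)}{\Psi(u)}.\]
Accordingly, we \emph{define} $b_0,\dots,b_K$ by
\begin{equation}\label{eq:ode}
b_i'=\nu_i+h\,(b_{i-1}-\one_{i<K}\,b_i),\qquad b_i(0)=0,\qquad b_{-1}=0.
\end{equation}
For $K=1$ this is the equation of \cite{P}, after rescaling. The solution is nonnegative and satisfies $\sum_i b_i=t$, so it exists for all $t\ge0$. Moreover $u\le t$, $h\le 2t$ and $\exp(-t^2)\le q\le1$. Writing $\Po(\lambda)$ for a Poisson variable with mean $\lambda$, we have for $i<K$
\begin{equation}\label{eq:rep}
b_i(t)=\int_0^t\sum_j\nu_j(r)\Pr\Big(j+\Po\big(\textstyle\int_r^th\big)=i\Big)\,dr.
\end{equation}
Let $\omega=hb_{K-1}$, the rate at which live edges become full. Since $b_K'=\nu_K+\omega$,
\begin{equation}\label{eq:omega}
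\int_0^t\omega\le t.
\end{equation}

\subsection{Results}

Let $\mu>0$ be a sufficiently small absolute constant, and set
\[T=\mu\sqrt{\log n},\qquad \delta_0=n^{-1/20},\qquad \eta=n^{-1/5},\]
\[Z(t)=\delta_0\exp\Big(200T\int_0^t(1+\omega)\Big),\qquad \delta=Z'=200T(1+\omega)Z.\]
A formula with superscripts $\pm$ stands for two formulas, one for each choice of sign. We write $a_+=\max(a,0)$. For $0\le s\le t\le T$ define
\begin{align*}
h^\pm&=(h\pm3T\delta)_+, & S^\pm(i,s,t)&=\Pr\Big(i+\Po\big(\textstyle\int_s^th^\mp\big)<K\Big),\\
\sigma^\pm(s,t)&=\Big(\sum_j\nu_j(s)S^\pm(j,s,t)\pm\delta(s)\Big)_+, & V^\pm(s,t)&=\int_0^s\sigma^\pm(r,t)\,dr,\\
U^\pm(s,t)&=(V^\pm(s,t)\pm\delta_0)_+, & u^\pm(s)&=U^\pm(s,s).
\end{align*}
Thus $S^\pm(i,s,t)$ estimates the probability that an edge lying in $i$ triangles at time $s$ is live at time $t$. To count all edges, live or not, we also allow the symbol $t=*$, with $S^\pm(i,s,*)=1$. Then $\sigma^\pm(s,*)=1\pm\delta(s)$, and we put
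\[\rho^\pm(s)=U^\pm(s,*)=(s\pm Z(s))_+,\qquad p_j^\pm=\exp\big(-(\rho^\mp)^2\big)\frac{(u^\pm)^{2j}}{j!}.\]
Finally, for distinct vertices $x,y$, define in $G(s)$
\[Y^\pm_{xy}(s,t,j)=\sum_{w\ne x,y}\one[xw\in E]\;S^\pm(d(xw),s,t)\;\one[yw\in O_j^x].\]

\begin{theorem}\label{thm:traj}
Suppose $1\le K\le\log n$. W.h.p., for all $s\le T$, $t\in[s,T]\cup\{*\}$, $0\le j\le K$ and $x\ne y$:
\begin{enumerate}
\item[(i)] $|2Q(s)/n^2-q(s)|\le \delta(s)q(s)/8$;
\item[(ii)] $|\deg(x)-s\sqrt n|\le Z(s)\sqrt n$;
\item[(iii)] $Y^+_{xy}(s,t,j)\le(V^+(s,t)p_j^+(s)+\eta)\sqrt n$ and $Y^-_{xy}(s,t,j)\ge(V^-(s,t)p_j^-(s)-\eta)\sqrt n$;
\item[(iv)] $d(xy)\le\log^2n$.
\end{enumerate}
\end{theorem}

We will see that $Z(T)=o(1)$. So (ii) gives the lower bound of Theorem \ref{thm:main} for $K\le\log n$. For the upper bound, observe that a neighborhood in a $B_k$-free graph induces a subgraph of maximum degree at most $K$. A set $I$ spanning more than $K|I|/2$ edges can therefore never lie inside a neighborhood.

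\begin{theorem}\label{thm:dense}
Suppose $1\le K\le\log n$, and let $\ell=\lceil50\mu^{-1}\sqrt{n\log n}\,\rceil$. W.h.p.\ every set of $4\ell$ vertices spans more than $2\ell\log n$ edges of $G(T)$. Consequently the final graph has maximum degree and independence number less than $4\ell$.
\end{theorem}

\begin{theorem}\label{thm:large}
If $\log n<K<n$, then w.h.p.\ all final degrees lie between $\sqrt{Kn}/20$ and $301\sqrt{Kn}$. If also $K/\log n\to\infty$, they are all $(1+o(1))\sqrt{Kn}$.
\end{theorem}

These three results imply Theorem \ref{thm:main}. Section \ref{sec:prelim} collects some preliminary estimates. Theorems \ref{thm:traj}, \ref{thm:dense} and \ref{thm:large} are proved in Sections \ref{sec:lower}, \ref{sec:upper} and \ref{sec:large}.

\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:large} we assume that $K\le\log n$ and that $n$ is large. We write $O^*(a)$ for a quantity of absolute value at most $a\exp(C_0T^2)$, where $C_0$ is an absolute constant that does not depend on $k$ or $\mu$. This notation absorbs powers of $K$, $T$ and $\log n$. It is used finitely many times, and we choose $\mu$ so that each resulting factor $\exp(C_0T^2)=n^{C_0\mu^2}$ is at most $n^{1/200}$.

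By \eqref{eq:omega}, $Z(T)\le\delta_0\exp(400T^2)$. Hence on $[0,T]$ we have
\[\delta\ge200TZ\ge\delta_0,\qquad Z,\delta=O^*(\delta_0),\qquad 1/q=O^*(1).\]
The functions $S^\pm,V^\pm,U^\pm,\rho^\pm,p_j^\pm$ and $q$ are $O^*(1)$-Lipschitz in their time arguments.

\subsection{Martingales}

Let $F(s,G)$ be continuously differentiable in $s$. For an open pair $f$, put $\Delta_fF=F(s,G+f)-F(s,G)$, and let
\[\cL F=\partial_sF+R\sum_{f\text{ open}}\Delta_fF.\]
Then $F(s,G(s))-F(0,G(0))-\int_0^s\cL F$ is a martingale. It equals the sum of the jumps of $F$ minus the compensator of that sum.

We use the continuous-time form of Freedman's inequality \cite{F}, \cite[Lemma 2.1]{vdG}. It states that a martingale starting at $0$, with jumps of size at most $J$ and predictable quadratic variation at most $v$, reaches $a>0$ with probability at most $\exp(-a^2/(2v+2Ja))$. The following is an immediate consequence.

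\begin{lemma}\label{lem:mart}
Let $\theta\le T$ be a stopping time, before which $R\sum_f|\Delta_fF|\le B$. Let $N$ be the compensated sum of those jumps of $F$ that have absolute value at most $J$. Then
\[\Pr\Big(\sup_{s\le\theta}|N(s)|\ge a\Big)\le2\exp\Big(-\frac{a^2}{2J(BT+a)}\Big).\]
\end{lemma}

\subsection{Inequalities and Additional Lemmas}

The next lemma shows that the upper and lower estimates stay close together, uniformly in $K$.

\begin{lemma}\label{lem:stab}
For $s\le T$, with all functions evaluated at $s$:
\begin{enumerate}
\item[(a)] $V^\pm(s,s)$ and $u^\pm$ differ from $u$ by at most $2Z+3TZb_{K-1}\le5T^2Z$;
\item[(b)] $\sum_j|p_j^\pm-p_j|\le\delta q/10$;
\item[(c)] for all $\psi_0,\dots,\psi_K\in[0,1]$,
\[\Big|\frac{1\pm\delta/5}{q}\sum_jp_j^\pm\psi_j-\sum_j\nu_j\psi_j\Big|\le\frac\delta2.\]
\end{enumerate}
\end{lemma}

\begin{proof}
As a function of $\lambda$, the probability $\Pr(j+\Po(\lambda)<K)$ has derivative $-\Pr(j+\Po(\lambda)=K-1)$. Its second derivative has absolute value at most $1$. For $r\le s$ we have $|\int_r^s(h^\mp-h)|\le3TZ(s)$. Taylor's theorem and \eqref{eq:rep} therefore give
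\[|V^\pm(s,s)-u|\le\int_0^s\delta+3TZb_{K-1}+T(3TZ)^2.\]
The integral equals $Z-\delta_0$ and the last term is $o(Z)$. This proves (a).

For (b), let
\[a_1=|(\rho^\mp)^2-s^2|\le3TZ,\qquad a_2=|\log\Psi(u^\pm)-\log\Psi(u)|.\]
The differences $(u^\pm)^{2j}-u^{2j}$ all have the same sign, so
\[\sum_j|p_j^\pm-p_j|\le q\,(\exp(a_1+a_2)-1).\]
We have $(\log\Psi)'(u)=h\le2T$ and $|(\log\Psi)''(v)|\le2+4v^2$. By (a),
\[a_2\le h\,(2Z+3TZb_{K-1})+O(T^6Z^2)\le5TZ+3TZ\omega.\]
Thus $a_1+a_2\le8T(1+\omega)Z=\delta/25$, and (b) follows. Part (c) follows from (b).
\end{proof}

For a pair $g$, let $D(g)$ be the set of pairs $f$ that share exactly one vertex with $g$ and for which the symmetric difference $f\triangle g$ is an edge. Adding $f$ increases $d(g)$ exactly when $f\in D(g)$.

\begin{lemma}\label{lem:overlap}
If (ii) and (iv) hold, then $|D(g)|=O^*(\sqrt n)$, and $|D(g)\cap D(g')|=O^*(1)$ for distinct pairs $g,g'$.
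\end{lemma}

\begin{proof}
The first bound follows from the degree bound. If $g$ and $g'$ are disjoint, only four pairs meet both. If $g=ab$ and $g'=ac$, a pair in the intersection is either $bc$, or $aw$ with $w$ a common neighbor of $b$ and $c$.
\end{proof}

\section{The Lower Bound - Proof of Theorem \ref{thm:traj}}\label{sec:lower}

Let $\theta$ be the infimum of the times at which one of (i)--(iv) fails, or $T$ if there is no such time. We show that w.h.p.\ all four statements hold with room to spare for all $s\le\theta$. The graph is constant on some interval starting at $\theta$, and the deterministic functions are continuous, so this forces $\theta=T$.

All drift and jump estimates below are for $s<\theta$. At these times (i) gives
\begin{equation}\label{eq:R}
\frac{1-\delta/5}{q\sqrt n}\le R\le\frac{1+\delta/5}{q\sqrt n}=O^*(n^{-1/2}).
\end{equation}

\subsection{Rates}

For a live edge $g$, let $h_g$ be the rate at which $d(g)$ increases. For a non-edge $e$, open or not, and for $t\in[s,T]\cup\{*\}$, let
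\[C_e^\pm(s,t)=R\sum_{f\in D(e),\ f\text{ open}}S^\pm(d(f),s,t)\,S^\pm(d(f\triangle e),s,t).\]
This is the rate at which $e$ gains cherries, each weighted by the estimated probability that its sides are live at time $t$. The unweighted rate is $C_e^+(s,*)=C_e^-(s,*)$.

\begin{lemma}\label{lem:rates}
For $s<\theta$ we have $h^-\le h_g\le h^+$, and
\[C_e^+(s,t)\le\partial_s\big(U^+(s,t)^2\big),\qquad C_e^-(s,t)\ge\partial_s\big(U^-(s,t)^2\big).\]
\end{lemma}

\begin{proof}
Note that $\partial_s(U^\pm)^2=2U^\pm\sigma^\pm$. If $e=xy$ is a non-edge, then $x$ is not the middle of any cherry on a pair $yw$. Hence
\[C_e^\pm=R\sum_j\big(Y^\pm_{xy}(s,t,j)+Y^\pm_{yx}(s,t,j)\big)S^\pm(j,s,t).\]
By (iii), \eqref{eq:R} and Lemma \ref{lem:stab}(c), $C_e^+\le2V^+\sigma^++O^*(\eta)$. This is at most $2U^+\sigma^+$, because $U^+=V^++\delta_0$, $\sigma^+\ge\delta_0$, and $O^*(\eta)=o(\delta_0^2)$.

For the lower bound we may assume $U^-\sigma^->0$. Then $V^-\ge\delta_0$, and the same estimates give
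\[C_e^-\ge2V^-(\sigma^-+\delta/2)-O^*(\eta)\ge2U^-\sigma^-.\]

Now let $g=xy$ be a live edge, and let $xw$ be another edge. The pair $yw$ is open exactly when $xw$ is live and $yw\in O_j^x$ for some $j<K$. Since $S^\pm(i,s,s)=\one_{i<K}$, for either sign we have
\[h_g=R\sum_{j<K}\big(Y^\pm_{xy}(s,s,j)+Y^\pm_{yx}(s,s,j)\big).\]
Lemma \ref{lem:stab}(a) and (c) give $|h_g-h|\le10T^2Z(1+\delta)+u\delta+O^*(\eta)\le3T\delta$.
\end{proof}

\subsection{Open Pairs}

Fix $t\le T$ and $0\le j\le K$. Let $e$ be a pair with $c$ cherries at time $s\le t$. If $e$ is an edge or $c>j$, put $W_s^\pm(e;t,j)=0$. Otherwise put
\[W_s^\pm(e;t,j)=\exp\big(\rho^\mp(s)^2-\rho^\mp(t)^2\big)\cdot\frac{\big(U^\pm(t,t)^2-U^\pm(s,t)^2\big)^{j-c}}{(j-c)!}\cdot\prod_gS^\pm(d(g),s,t),\]
where $g$ runs over the $2c$ sides of the cherries on $e$, and $0^0=1$. For a vertex $x\notin e$, define $W_s^{\pm,x}$ in the same way, disregarding a cherry with middle $x$.

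These quantities are nonnegative and $O^*(1)$, and they are $O^*(1)$-Lipschitz in $s$ and $t$. At $s=t$ they are the indicators of $e\in O_j$ and of $e\in O_j^x$ respectively. At $s=0$ they satisfy
\begin{equation}\label{eq:W0}
W_0^+\le p_j^+(t),\qquad W_0^-\ge p_j^-(t).
\end{equation}

The \textbf{support} of a non-edge $e$ consists of $e$ and the sides of its cherries, omitting any disregarded cherry. If $e$ is an edge, or $c>j$, or one of these sides is full, then $W$ is zero from then on. Otherwise the support has at most $2K+1$ members, and $\Delta_fW\ne0$ requires that $f=e$ or that $f\in D(g)$ for some $g$ in the support.

\begin{lemma}\label{lem:W}
For $s<\theta$ we have $\cL W^+\le O^*(n^{-1/2})$ and $\cL W^-\ge-O^*(n^{-1/2})$. The same holds for $W^{\pm,x}$.
\end{lemma}

\begin{proof}
We treat $W^+$ and $W^{+,x}$; for the other sign all inequalities are reversed. We may assume that $e$ is a non-edge, that $c\le j$, and that all sides in the support are live.

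Call $f$ irregular if it equals $e$, or lies in $D(g)$ for two members $g$ of the support, or creates a disregarded cherry. By Lemma \ref{lem:overlap} there are $O^*(1)$ irregular pairs. By \eqref{eq:R}, they change $\cL W^+$ and each rate in Lemma \ref{lem:rates} by $O^*(n^{-1/2})$. Up to an error of this order, we may therefore treat new cherries and changes to the sides separately.

A regular $f\in D(e)$ creates one cherry, with sides $f$ and $f\triangle e$. It does not alter the codegrees of these sides, since $e$ is a non-edge. Let $W'$ be the expression for $W^+$ with $j-c$ replaced by $j-c-1$ in the middle factor, and let $W'=0$ if $j=c$. These jumps, together with the time derivatives of the first two factors, contribute
\[\Big(\partial_s(\rho^-)^2-C_e^-(s,*)\Big)W^++\Big(C_e^+(s,t)-\partial_sU^+(s,t)^2\Big)W'.\]
This is at most $0$ by Lemma \ref{lem:rates}.

Next consider a side $g$ with $d(g)=i$. We have
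\[\partial_sS^+(i,s,t)=h^-(s)\big(S^+(i,s,t)-S^+(i+1,s,t)\big).\]
So the factor belonging to $g$ has drift
\begin{equation}\label{eq:side}
(h^--h_g)\big(S^+(i,s,t)-S^+(i+1,s,t)\big)\le0.
\end{equation}
It is multiplied by the remaining factors, which are nonnegative.
\end{proof}

We also need to know how many values one step can alter. For an open pair $f$, let $\mathcal E_f$ consist of $f$ and the sides of the cherries on $f$, so that $|\mathcal E_f|\le2K+1$. Adding $f$ changes the codegree of no edge outside $\mathcal E_f$. Hence:
\begin{itemize}
\item[($\dagger$)] Adding $f$ changes $W(e)$ only if $e=f$ or if, after the addition, some cherry on $e$ that is not disregarded has a side in $\mathcal E_f$.
\end{itemize}
In particular, one step changes the values of $O^*(\sqrt n)$ pairs.

Call $T$ and the multiples of $n^{-3}$ in $[0,T]$ the \textbf{grid}. For $s_1$ in the grid, consider
\[F^\pm=\sum_e\sum_jW_s^\pm(e;s_1,j),\qquad s\le s_1\wedge\theta.\]
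We have $\pm\cL F^\pm\le O^*(n^{3/2})$. Lemma \ref{lem:mart} applies with $J=O^*(\sqrt n)$, which bounds every jump, with $B=O^*(n^2)$, and with $a=\eta n^2/10$. A union bound over the grid shows that w.h.p.\ $F^+$ never rises, and $F^-$ never falls, by more than $\eta n^2/5$ from its initial value.

Given $s\le\theta$, take the first grid point $s_1\ge s$. Then $F^\pm=Q(s)+o(1)$ at time $s$. By \eqref{eq:W0} and Lemma \ref{lem:stab}(b),
\[|2Q(s)/n^2-q(s)|\le\delta q/10+\eta<\delta q/8.\]
This proves (i) with room to spare.

\subsection{Edges}

Fix $s_1\le T$ and $t\in[s_1,T]\cup\{*\}$. For $s\le s_1$ define
\[A_s^\pm(e)=\begin{cases}
S^\pm(d(e),s,t)&\text{if }e\in E,\\[1ex]
\displaystyle\int_s^{s_1}\frac{1\pm\delta(r)/5}{q(r)\sqrt n}\sum_jW_s^\pm(e;r,j)\,S^\pm(j,r,t)\,dr&\text{otherwise.}
\end{cases}\]
This is at most $1$ for an edge, and $O^*(n^{-1/2})$ for a non-edge. We take the support of an edge $e$ to be $\{e\}$. By \eqref{eq:W0} and Lemma \ref{lem:stab}(c),
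\begin{equation}\label{eq:A0}
A_0^+\le V^+(s_1,t)/\sqrt n,\qquad A_0^-\ge V^-(s_1,t)/\sqrt n.
\end{equation}

\begin{lemma}\label{lem:A}
For $s<\theta$ we have $\pm\cL A^\pm(e)\le O^*(n^{-1})$.
\end{lemma}

\begin{proof}
Suppose first that $e$ is an edge. If $t=*$ or $e$ is full, the value is constant. Otherwise \eqref{eq:side} and its counterpart for $S^-$ apply.

Now suppose that $e$ is a non-edge. The derivative in the lower limit of the integral, together with the value acquired when $e$ is added, contributes
\[\one[e\text{ open}]\Big(R-\frac{1\pm\delta/5}{q\sqrt n}\Big)S^\pm(d(e),s,t).\]
This has the required sign by \eqref{eq:R}. What remains is the same integral with $\cL W^\pm$ in place of $W^\pm$, and Lemma \ref{lem:W} applies.
\end{proof}

For (ii), take $t=*$ and $F^\pm=\sum_{w\ne x}A_s^\pm(xw)$. Then $\pm\cL F^\pm\le O^*(1)$. By ($\dagger$) all jumps are $O^*(1)$, and we may take $B=O^*(\sqrt n)$. With $a=\eta\sqrt n/4$, Lemma \ref{lem:mart} gives a failure probability of at most $\exp(-n^{0.09})$. Since $V^\pm(s,*)=s\pm(Z(s)-\delta_0)$, rounding to the grid as before gives
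\[|\deg(x)-s\sqrt n|\le(Z(s)-\delta_0+\eta)\sqrt n\]
for all $x$ and all $s\le\theta$, w.h.p.

\subsection{Partial Vertices}

To prove (iii), fix $x,y,j$, a grid point $s_1$, and $t$ equal to $*$ or to a grid point at least $s_1$. Let
\[F^\pm=\sum_{w\ne x,y}A_s^\pm(xw)\,W_s^{\pm,x}(yw;s_1,j).\]
At $s=s_1$ this is $Y^\pm_{xy}(s_1,t,j)$. By \eqref{eq:W0} and \eqref{eq:A0}, initially
\[F^+\le V^+(s_1,t)p_j^+(s_1)\sqrt n,\qquad F^-\ge V^-(s_1,t)p_j^-(s_1)\sqrt n-1.\]
Terms with a factor that has permanently vanished may be ignored. In particular, we may assume that $yw$ is a non-edge.

\medskip\noindent\emph{Drift.} We use the identity
\[\cL(AW)=A\,\cL W+W\cL A+R\sum_f\Delta_fA\,\Delta_fW.\]
Since $\sum_wA^\pm(xw)=O^*(\sqrt n)$, Lemmas \ref{lem:W} and \ref{lem:A} show that the first two terms contribute at most $O^*(1)$ to $\pm\cL F^\pm$.

To bound the last term, call $w$ special if it is adjacent to a common neighbor of $x$ and $y$. There are $O^*(\sqrt n)$ special vertices. Because the middle $x$ is disregarded, the supports of $xw$ and $yw$ are disjoint unless $xw$ is a non-edge and $w$ is special. We divide $\sum_w\sum_f|\Delta_fA\,\Delta_fW|$ into four parts.
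\begin{itemize}
\item If $xw$ is an edge, then by Lemma \ref{lem:overlap} only $O^*(1)$ pairs $f$ change both factors. There are $O^*(\sqrt n)$ such $w$, and each product is $O^*(1)$.
\item If $xw$ is a non-edge, $w$ is not special and $f\ne xw$, there are again $O^*(1)$ choices of $f$. There are at most $n$ such $w$, and each product is $O^*(n^{-1/2})$.
\item If $xw$ is a non-edge, $w$ is special and $f\ne xw$, there are $O^*(\sqrt n)$ choices for each of $w$ and $f$. Each product is $O^*(n^{-1/2})$.
\item If $f=xw$, the second factor changes only when $w$ is special. Each product is $O^*(1)$.
\end{itemize}
Each part is $O^*(\sqrt n)$. Multiplying by $R$, we conclude that $\pm\cL F^\pm\le O^*(1)$.

\medskip\noindent\emph{Jumps.} Suppose that $f$ is added. By ($\dagger$), the terms in which $xw$ remains a non-edge change by $O^*(\sqrt n)\cdot O^*(n^{-1/2})$ in total.

If $xw$ is an edge after the step and its term changes, there are two possibilities. Either $w$ is an end of a member of $\mathcal E_f$, or $w$ is a common neighbor of $x$ and some $z\ne x$ with $yz\in\mathcal E_f$. By (iv) there are $O^*(1)$ such $w$. Hence every jump is $O^*(1)$.

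Each term is changed by $O^*(\sqrt n)$ pairs $f\ne xw$. The size of such a change is $O^*(1)$ if $xw$ is an edge, and $O^*(n^{-1/2})$ otherwise. The choice $f=xw$ changes the term by $O^*(1)$. So we may take $B=O^*(\sqrt n)$.

\medskip
We apply Lemma \ref{lem:mart} with $a=\eta\sqrt n/4$, and take a union bound over the polynomially many choices of parameters. Given arbitrary $s\le\theta$ and $t$, we round both up to the grid, which changes the relevant quantities by $o(1)$. This proves (iii) with $\eta/2$ in place of $\eta$.

\subsection{Codegrees}

Edges have codegree at most $K$. Before $\theta$, Lemma \ref{lem:rates} shows that a non-edge gains cherries at rate at most $2\rho^+(1+\delta)\le3T$. The number it gains up to time $\theta$ is therefore stochastically dominated by $\Po(3T^2)$. Since $3T^2\le\log n$, w.h.p.\ this number is less than $\frac12\log^2n$ for every pair. This proves (iv) with room to spare, and completes the proof of Theorem \ref{thm:traj}. \qed

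\section{The Upper Bound - Proof of Theorem \ref{thm:dense}}\label{sec:upper}

We first show that every large set contains a fair share of the open pairs at all times. Call disjoint $\ell$-sets $X,X'$ \textbf{separated} if, in $G(T)$, every vertex with neighbors in both sets has at most $n^{1/3}$ neighbors in $X\cup X'$.

\begin{lemma}\label{lem:sep}
W.h.p., for all separated $X,X'$ and all $s\le T$, at least $q(s)\ell^2/2$ pairs between $X$ and $X'$ are open at time $s$.
\end{lemma}

\begin{proof}
Fix any disjoint $\ell$-sets $X,X'$ and a grid point $s_1$. Let
\[F=\sum_{e\in X\times X'}\ \sum_{j=0}^KW_s^-(e;s_1,j).\]
By \eqref{eq:W0} and Lemma \ref{lem:stab}(b), initially $F\ge0.9\,q(s_1)\ell^2$. By Lemma \ref{lem:W}, $\cL F\ge-O^*(\ell^2n^{-1/2})$ before $\theta$.

Every jump of $F$ is downward. Indeed, a new cherry on $e$ shortens the sum over $j$ and introduces factors that are at most $1$. An increase in the codegree of a side reduces a factor, and adding $e$ sets its value to zero.

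Let $\widetilde F$ be obtained from $F$ by omitting every jump of size greater than $n^{0.35}$. Omitting downward jumps can only increase the drift. Apply Lemma \ref{lem:mart} with $J=n^{0.35}$, $B=O^*(\ell^2)$ and $a=q(s_1)\ell^2/10$. With probability at least $1-\exp(-n^{0.6})$, we obtain
\[\widetilde F\ge0.7\,q(s_1)\ell^2\qquad\text{for all }s\le s_1\wedge\theta.\]
There are at most $n^{2\ell+4}\le\exp(n^{0.51})$ choices of $X,X',s_1$. So w.h.p.\ this holds for all of them, and also $\theta=T$.

Suppose now that $X$ and $X'$ are separated. Each member of $\mathcal E_f$ is then a side of at most $2n^{1/3}$ cherries on pairs in $X\times X'$. By ($\dagger$), every jump is $O^*(n^{1/3})$, which is less than $n^{0.35}$. Hence $\widetilde F=F$. Taking $s_1$ to be the first grid point at least $s$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:split}
If (ii) and (iv) hold at time $T$, then every set $I$ of $4\ell$ vertices contains a separated pair of sets.
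\end{lemma}

\begin{proof}
Call a vertex heavy if it has more than $n^{1/3}$ neighbors in $I$ in $G(T)$. By (iv), any $\lceil n^{1/5}\rceil$ heavy vertices would together have at least
\[n^{8/15}-O(n^{2/5}\log^2n)>4\ell\]
neighbors in $I$. So there are at most $n^{1/5}$ heavy vertices. By (iv) again, only $O(n^{2/5}\log^2n)=o(\ell)$ vertices of $I$ have two heavy neighbors. Discard these vertices.

Partition the rest of $I$ by grouping vertices with the same heavy neighbor, and leaving those with no heavy neighbor as singletons. By (ii), each class has at most $\ell$ vertices. Some union of classes therefore has size between $\ell$ and $2\ell$, and the other classes contain at least $\ell$ vertices. Choose $X$ from the first union and $X'$ from the other classes. No heavy vertex has neighbors in both.
\end{proof}

Fix a set $I$ of $4\ell$ vertices. Let $N_I$ be the number of edges of $G(T)$ inside $I$, and let $\Lambda_I$ be the integral over $[0,T]$ of the rate at which such edges are added. The exponential martingale of this counting process gives
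\[\mathbb E\exp\big(-N_I+(1-1/e)\Lambda_I\big)=1.\]
By Markov's inequality,
\[\Pr\big(N_I\le2\ell\log n\text{ and }\Lambda_I\ge16\ell\log n\big)\le n^{-8\ell}.\]
There are at most $n^{4\ell}$ choices of $I$, so w.h.p.\ this event occurs for none of them. On the other hand, \eqref{eq:R} and Lemmas \ref{lem:sep} and \ref{lem:split} show that w.h.p., for every $I$,
\[\Lambda_I\ge\frac{T\ell^2}{3\sqrt n}\ge16\ell\log n.\]
Thus w.h.p.\ $N_I>2\ell\log n\ge K|I|/2$ for every $I$, as required. \qed

\section{Many Pages - Proof of Theorem \ref{thm:large}}\label{sec:large}

We use the standard coupling with the binomial random graph, as in \cite{ESW,OT}. Give the pairs independent uniform labels in $[0,1]$, and consider them in increasing order, adding each one that is open. This generates the process. The pairs with label at most $p$ form a copy of $G(n,p)$. If this graph has all codegrees at most $K$, then it is contained in the final graph.

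First take $p=e^{-2}\sqrt{K/n}$. A given codegree exceeds $K$ with probability at most $(enp^2/K)^K\le n^{-3}$. So w.h.p.\ the final graph contains $G(n,p)$, whose minimum degree is $(1-o(1))np\ge\sqrt{Kn}/20$.

Let $m=\lceil300\sqrt{Kn}\rceil$, so that $pm\ge40K$. By the Chernoff bound, a given $m$-set spans fewer than $\frac p2\binom m2$ edges with probability at most $\exp(-\frac p8\binom m2)\le n^{-2m}$. Hence w.h.p.\ every $m$-set spans more than $Km/2$ edges, and the final maximum degree is less than $m$. (This is trivial if $m>n$.)

Now suppose that $K/\log n\to\infty$. Fix $0<\varepsilon<1/10$, and take
\[p=\sqrt{(1-\varepsilon)K/n},\qquad m=\lceil(1+3\varepsilon)\sqrt{Kn}\rceil.\]
A given codegree exceeds $K$ with probability at most $\exp(-\varepsilon^2K/3)=o(n^{-2})$. So w.h.p.\ the final minimum degree is at least $(1-o(1))np$.

Since $pm\ge(1+2\varepsilon)K$, we have $(1-\varepsilon)p\binom m2>Km/2$. A given $m$-set spans fewer than $(1-\varepsilon)p\binom m2$ edges with probability at most $\exp(-\varepsilon^2Km/5)\le n^{-2m}$. So w.h.p.\ the final maximum degree is less than $m$. As $\varepsilon$ is arbitrary, the theorem follows. \qed

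\section{Concluding Remarks}

We have not determined the leading constant when $k=O(\log n)$, and the order of $M(H)$ for a general $2$-balanced graph $H$ remains open. A natural next class consists of the $2$-trees, which are built from a triangle by repeatedly joining a new vertex to both ends of an existing edge. For books, the effect of an edge on the process is described by one counter that grows at a common rate, and Lemma \ref{lem:stab} relies on this. For other $2$-trees, a single new edge may change the status of a large cluster of triangles. We nevertheless expect the same order of magnitude.

\begin{conjecture}
For every fixed $2$-tree $H$, w.h.p.\ $M(H)=\Theta(\sqrt{\log n}\cdot n^{3/2})$.
\end{conjecture}

\end{document}
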